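\documentclass[]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\def \X{\mathcal{X}}
\def \gpD{\langle\Delta\rangle}
\def \gpDe{\langle\Delta^e\rangle}
\def \CAL{\mathcal C_{\rm AL}}
\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \pre{\preccurlyeq}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\title[Centralizers detect strong contraction]{Centralizers detect strong contraction in\\ Artin-Tits groups of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

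\begin{document}

\begin{abstract}
Let $A$ be an irreducible Artin-Tits group of spherical type. We prove that an element of infinite order of $A/Z(A)$ has a strongly contracting axis, with respect to the Garside generators, if and only if its nontrivial powers have virtually cyclic centralizers. Calvez and Wiest obtained strong contraction under the assumption that the element is Morse, and conjectured that Morse elements are characterized by their centralizers. Our theorem proves their conjecture, with a necessary correction concerning powers. The main step uses the Lawrence-Krammer representation to show that the number of rigid conjugates of the $n$th power of a rigid element is periodic in~$n$, with uniformly bounded period. For the classical Garside structures, this confirms a conjecture of Calvez, Garnier, Gonz\'alez-Meneses and Wiest.
\end{abstract}

\maketitle

\section{Introduction}

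Let $g$ be an element of infinite order in a finitely generated group. Its \emph{axis} is the subset $\langle g\rangle$ of a Cayley graph. The axis is \emph{strongly contracting} if the balls which avoid it have uniformly bounded closest-point projections to it. The element is \emph{Morse} if its axis is a quasi-geodesic, and all quasi-geodesics with endpoints on the axis stay within a distance of it which depends only on their constants.

An undistorted element with strongly contracting axis is Morse, and the nontrivial powers of a Morse element have virtually cyclic centralizers. In general neither implication can be reversed. The first converse can fail in a mapping class group~\cite{RafiVerberne}. The second fails for the stable letter of a hyperbolic torus bundle group $\Z^2\rtimes\Z$.

Calvez and Wiest~\cite{CalvezWiest} proved the first converse for $G/Z(G)$, where $G$ is a $\Delta$-pure Garside group of finite type. Their theorem holds in the Cayley graph $\overline\Gamma$ of $G/Z(G)$ with respect to the simple elements, and in the closely related graph~$\X$ with vertex set $G/\gpD$. To apply it, one has to know that the element is Morse. For braid groups this information comes from surface theory. For the other Artin-Tits groups of spherical type they left the identification of the Morse elements open, and conjectured that these are the elements with virtually cyclic centralizer modulo the center \cite[Conjecture~1.5]{CalvezWiest}.

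Our main result replaces their Morse hypothesis by this algebraic one. An element of an Artin-Tits group is \emph{pure} if its image in the Coxeter group is trivial.

\begin{theorem}\label{T:main}
Let $A$ be an irreducible Artin-Tits group of spherical type, with its classical or its dual Garside structure. Let $a\in A$, and suppose that its image $\bar a$ in $A/Z(A)$ has infinite order. The following are equivalent.
\begin{enumerate}
\item The axis of $a$ is strongly contracting in $\X$ and in $\overline\Gamma$, and it is a quasi-geodesic.
\item The element $\bar a$ is Morse.
\item For every $n\geqslant 1$, the centralizer of $\bar a^n$ in $A/Z(A)$ is virtually cyclic.
\item For some $n\geqslant 1$ such that $a^n$ is pure, the centralizer of $\bar a^n$ in $A/Z(A)$ is virtually cyclic.
\item No nontrivial power of $\bar a$ lies in a subgroup of $A/Z(A)$ isomorphic to~$\Z^2$.
\end{enumerate}
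\end{theorem}

Thus the conjecture holds as stated for non-central pure elements. For other elements, passing to a power cannot be avoided: there is a reducible $4$-strand braid whose image has infinite order and virtually cyclic centralizer (Example~\ref{E:Powers}).

The geometric part of the proof shows that an axis which is not strongly contracting has periodic parallels arbitrarily far away. This alone does not produce a commuting element, because the periods might grow with the distance. The following theorem bounds the periods. For a rigid element $x$ (Definition~\ref{D:Rigid}), we write $SC(x)$ for the set of its rigid conjugates.

\begin{theorem}\label{T:IntroUniform}
Let $G$ be an Artin-Tits group of spherical type with its classical Garside structure, or a braid group with its dual structure. There is an integer $P\geqslant 1$ such that, for every rigid $x\in G$ and every $n\geqslant 1$,
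$$|SC(x^n)|=|SC(x^{\gcd(n,P)})|.$$
\end{theorem}

We also need a criterion for strong contraction in terms of the prefix order. It applies to arbitrary subsets, and it has the following consequence.

\begin{theorem}\label{T:IntroSubsets}
Let $G$ be any Garside group, and let $S$ be a nonempty set of vertices of~$\X$. If all $(2,0)$-quasi-geodesics with endpoints in $S$ stay within distance $M$ of~$S$, then $S$ is $6M$-strongly contracting.
\end{theorem}

\begin{remark}
These theorems relate to earlier work as follows.

(i) \ The implication (2)$\Rightarrow$(1) of Theorem~\ref{T:main} is the main theorem of~\cite{CalvezWiest}. The essential new implication is (3)$\Rightarrow$(2). When $A/Z(A)$ is commensurable with a mapping class group, as in types $A_n$ and $B_n$, it follows from the Nielsen-Thurston classification and Behrstock's theorem~\cite{Behrstock} that pseudo-Anosov elements are Morse. Our proof uses no surfaces. It covers all types, including $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and~$H_4$.

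(ii) \ The Morse property is now known to imply strong contraction in many spaces: in CAT(0) spaces~\cite{Cashen}, in injective spaces~\cite{SistoZalloum} and, for quasi-geodesics, in all spaces with a bounded geodesic combing, by recent work of Dru\c tu, Spriano and Zbinden~\cite{DSZ}. The last result applies to~$\X$. What Theorem~\ref{T:IntroSubsets} adds to it is the case of arbitrary subsets, and a linear constant independent of the group. The paper~\cite{DSZ} also proves, for a large class of groups, that either the divergence is linear or \emph{some} element is Morse. Theorem~\ref{T:main} is an alternative for \emph{each} element, and its flat case yields a subgroup~$\Z^2$.

(iii) \ Calvez, Garnier, Gonz\'alez-Meneses and Wiest conjectured that in every Garside group the sequences $(|SC(x^n)|)_{n\geqslant 1}$, for $x$ rigid, are periodic with only finitely many possible periods \cite[Main Conjecture~1.2]{CGGW}. They proved this in some special cases, among them the circular Garside groups. Theorem~\ref{T:IntroUniform} proves it for the Garside structures in its statement. We make no claim about other Garside structures.
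\end{remark}

The paper is organized as follows. Section~\ref{S:Garside} fixes notation and expresses rigidity as an equation in the prefix lattice. In Section~\ref{S:Projection} we study closest-point projections and prove Theorem~\ref{T:IntroSubsets}. In Section~\ref{S:Uniform} we deduce Theorem~\ref{T:IntroUniform} from the fact that the Lawrence-Krammer representation detects the infimum. Theorem~\ref{T:main} is proved in Section~\ref{S:Contraction}. Section~\ref{S:CAL} gives an application to the additional length graph.

\section{Garside groups}\label{S:Garside}

We refer to \cite{Dehornoy} and \cite[Section~2]{CalvezWiest} for the standard facts recalled here.

Let $G$ be a Garside group, with monoid of positive elements $G^+$ and Garside element~$\Delta$. The prefix order, defined by $g\pre h$ if $g^{-1}h\in G^+$, is a lattice order on~$G$, with operations $\wedge$ and~$\vee$. Left multiplication by any element and right multiplication by $\Delta$ are automorphisms of this lattice. We write $[g,h]=\{w : g\pre w\pre h\}$. The elements of $[1,\Delta]$ are called \emph{simple}, and they generate~$G^+$. In particular, $g\wedge\Delta\neq 1$ for every positive $g\neq 1$. We set
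$$\inf(g)=\max\{n : \Delta^n\pre g\},\quad \sup(g)=\min\{n : g\pre \Delta^n\},\quad \ell(g)=\sup(g)-\inf(g).$$
We have $\sup(g)=-\inf(g^{-1})$ and $\inf(gh)\geqslant\inf(g)+\inf(h)$. Consequently
\begin{equation}\label{E:Conj}
|\inf(g^{-1}hg)-\inf(h)|\leqslant \ell(g).
\end{equation}

The group $G$ is of \emph{finite type} if $[1,\Delta]$ is finite. In that case all intervals $[g,h]$ are finite, and there is a smallest $e\geqslant 1$ such that $\Delta^e$ is central. We then write $\overline G=G/\gpDe$, and $\bar g$ for the image of $g$ in~$\overline G$. The Cayley graph of $\overline G$ with respect to the simple elements is denoted~$\overline\Gamma$. For an irreducible Artin-Tits group of spherical type, with its classical or dual structure, $\gpDe$ is the center.

If $g^{-1}ag=a\Delta^{ej}$, then \eqref{E:Conj} applied to the powers of $a$ forces $j=0$. Therefore \emph{the centralizer of $\bar a$ in $\overline G$ is $Z_G(a)/\gpDe$}, where $Z_G(a)$ is the centralizer of $a$ in~$G$.

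\begin{notation}
The graph $\X$ has vertex set $G/\gpD$. Two distinct cosets are adjacent if they have representatives $g,h$ with $g\pre h\pre g\Delta$. The distance between $g\gpD$ and $h\gpD$ is $d(g,h)=\ell(g^{-1}h)$. We split it into two halves:
$$d(g,h)=\delta(g,h)+\delta(h,g),\qquad\text{where}\quad \delta(g,h)=\sup(g^{-1}h)=\min\{n : h\pre g\Delta^n\}.$$
We identify a set of vertices of $\X$ with its preimage in~$G$. Thus the axis of $a$ in $\X$ is $\{a^k\Delta^j : k,j\in\Z\}$.
\end{notation}

The function $\delta$ satisfies the triangle inequality, and $\delta(g\Delta^i,h\Delta^j)=\delta(g,h)+j-i$. We have $\delta(g,h)\leqslant 0$ if and only if $h\pre g$. Moreover, for an integer $n$, we have $d(g,h)\leqslant n$ if and only if $g\Delta^i\pre h\pre g\Delta^{i+n}$ for some~$i$. In finite type, every power of $\Delta$ has length at most $e/2$ in~$\overline G$, so
\begin{equation}\label{E:TwoMetrics}
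d(g,h)\leqslant d_{\overline\Gamma}(\bar g,\bar h)\leqslant d(g,h)+e/2.
\end{equation}

\begin{definition}\label{D:Rigid}
An element $x$ with $\ell(x)\geqslant 1$ is \emph{rigid} if
$$x\Delta^{-\inf(x)}\wedge x^{-1}\Delta^{\sup(x)}=1.$$
\end{definition}

This is the usual notion of \cite{BGGM,GebhardtGM}: the meet of the left-hand side with $\Delta$ is the preferred prefix of~$x$. For commuting automorphisms $\alpha,\beta$ of a lattice, we put
$$\Rig(\alpha,\beta)=\{g : \alpha g\wedge\beta g=g\}.$$

\begin{lemma}\label{L:Lattice}
Let $\alpha,\beta$ be commuting automorphisms of a lattice.
\begin{itemize}
\item[(i)] If $g\in\Rig(\alpha,\beta)$, then $\alpha^ig\wedge\beta^jg=g$ for all $i,j\geqslant 0$.
\item[(ii)] Suppose that $h\pre\alpha\beta h$ for all~$h$. Let $g\in\Rig(\alpha^m,\beta^m)$ for some $m\geqslant 1$. If $g\pre\alpha^kg$ and $g\pre\beta^kg$ for all large~$k$, then $g\in\Rig(\alpha,\beta)$.
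\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $g\wedge \beta g=g$. Suppose that $\alpha^ig\wedge\beta g=g$. Since $\beta g\pre\beta\alpha g$,
$$\alpha^{i+1}g\wedge\beta g=\alpha(\alpha^ig\wedge\beta g)\wedge\beta g=\alpha g\wedge\beta g=g.$$
This proves the case $j=1$. Applying that case to the pair $(\beta,\alpha^i)$ gives the rest.

(ii) Let $n$ be a large multiple of $m$. By (i), $g=\alpha^ng\wedge\beta^ng$. From $g\pre\alpha^{n-1}g$ we get $\alpha g\pre\alpha^ng$, and likewise $\beta g\pre\beta^ng$. Hence $\alpha g\wedge\beta g\pre g$. On the other hand,
$$\alpha g=\alpha^{n+1}g\wedge\alpha\beta(\beta^{n-1}g)\succcurlyeq\alpha^{n+1}g\wedge\beta^{n-1}g\succcurlyeq g,$$
where $\succcurlyeq$ denotes the reverse of~$\pre$. By symmetry $g\pre\beta g$.
\end{proof}

\begin{lemma}\label{L:Rigid}
Let $x$ be rigid, with $p=\inf(x)$ and $q=\sup(x)$. Define
$$\alpha(g)=xg\Delta^{-p},\qquad \beta(g)=x^{-1}g\Delta^{q}.$$
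For all $n\geqslant 1$, the element $x^n$ is rigid, with infimum $np$ and supremum~$nq$. Moreover, $g^{-1}x^ng$ is rigid if and only if $g\in\Rig(\alpha^n,\beta^n)$.
\end{lemma}

\begin{proof}
We first note that if $u\wedge v=1$ and $u,v\neq 1$, then $\inf(u)=\inf(v)=0$. Indeed, $u$ and $v$ are positive, and $\Delta\pre u$ would give $\Delta\wedge v=1$.

By Lemma~\ref{L:Lattice}(i), $\alpha^n(1)\wedge\beta^n(1)=1$. Both terms are nontrivial, since they have the nontrivial positive prefixes $\alpha(1)$ and $\beta(1)$. The first assertion follows.

Put $z=g^{-1}x^ng$. The condition $g\in\Rig(\alpha^n,\beta^n)$ reads $z\Delta^{-np}\wedge z^{-1}\Delta^{nq}=1$. The lengths $\ell(z^k)$ are unbounded by \eqref{E:Conj}, so $z$ is not a power of~$\Delta$. Thus the condition implies that $\inf(z)=np$, that $\sup(z)=nq$, and that $z$ is rigid. Conversely, let $z$ be rigid. Then $\inf(z^k)=k\inf(z)$ differs from $\inf(x^{nk})=knp$ by a bounded amount, so $\inf(z)=np$. Similarly $\sup(z)=nq$, and the condition holds.
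\end{proof}

\section{Projection to an order-quasiconvex set}\label{S:Projection}

In this section $G$ is any Garside group, and $S$ is a nonempty set of vertices of~$\X$. Distances are measured between vertices, so we may take the constant $M$ below to be an integer.

\begin{definition}
(a) A set $T$ of vertices of a graph is \emph{$C$-strongly contracting} if the following holds. Whenever the distance from $p$ to $q$ is at most the distance from $p$ to~$T$, every point of $T$ closest to $p$ is within $C$ of every point of $T$ closest to~$q$.

(b) The set $S$ is \emph{$M$-order-quasiconvex} if, for all $u,v\in S$ with $\delta(v,u)=0$, every $w\in[u,v]$ satisfies $d(w,S)\leqslant M$.
\end{definition}

In case (a), any closest-point projection to $T$ is a strongly contracting map in the sense of \cite[Definition~5.1]{CalvezWiest}. The next lemma rests on an observation of Calvez and Wiest \cite[Lemma~2.16]{CalvezWiest}; we include the short proof.

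\begin{lemma}\label{L:MorseOQC}
If all $(2,0)$-quasi-geodesics with endpoints in $S$ stay within distance $M$ of~$S$, then $S$ is $M$-order-quasiconvex.
\end{lemma}

\begin{proof}
Let $u,v,w$ be as in the definition. If $u\pre g\pre h\pre v$, then $0=\delta(v,u)\leqslant\delta(h,g)\leqslant 0$, so $d(g,h)=\delta(g,h)$. The points $u\Delta^i\wedge w$, for $0\leqslant i\leqslant\delta(u,w)$, therefore form a geodesic from $u$ to~$w$, contained in $[u,w]$. Likewise there is a geodesic from $w$ to $v$ in $[w,v]$. For $g$ on the first and $h$ on the second, we have $d(g,h)=\delta(g,h)\geqslant\max\{d(g,w),d(w,h)\}$. So their concatenation is a $(2,0)$-quasi-geodesic through~$w$.
\end{proof}

\begin{lemma}\label{L:Gate}
Let $S$ be $M$-order-quasiconvex, let $p\in G$, and let $o\in S$ be closest to~$p$. For every $s\in S$,
$$\delta(p,o)+\delta(o,s)\leqslant\delta(p,s)+M\qquad\text{and}\qquad \delta(s,o)+\delta(o,p)\leqslant\delta(s,p)+M.$$
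In particular, $d(p,o)+d(o,s)\leqslant d(p,s)+2M$.
\end{lemma}

\begin{proof}
Let $r=d(p,o)$. The inequalities are unchanged when $o$ or $s$ is multiplied on the right by a power of~$\Delta$.

For the first one, we arrange that $\delta(p,o)=\delta(p,s)=r$. Then $p\pre o$, and the integer $n=\delta(o,s)$ is at most~$r$. We must show that $n\leqslant M$. The element
$$w=p\Delta^r\wedge o\Delta^n$$
lies in $[s,o\Delta^n]$, and $\delta(o\Delta^n,s)=0$, so $d(w,S)\leqslant M$. It also lies in $[p\Delta^n,p\Delta^r]$, so $d(p,w)\leqslant r-n$. Hence $r=d(p,S)\leqslant r-n+M$.

For the second one, we arrange that $\delta(o,p)=\delta(s,p)=r$, and put $n=\delta(s,o)\leqslant r$. The element $p\Delta^{-r}\vee o\Delta^{-n}$ lies in $[o\Delta^{-n},s]$ and in $[p\Delta^{-r},p\Delta^{-n}]$. We conclude as before.
\end{proof}

\begin{proposition}\label{P:Distance}
Let $S$ be $M$-order-quasiconvex, and let $o,o'\in S$ be closest to $p,q\in G$ respectively. If $d(o,o')>3M$, then
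$$d(p,q)\geqslant d(p,o)+d(o,o')+d(o',q)-6M.$$
\end{proposition}

\begin{proof}
It is enough to prove that $\delta(p,o)+\delta(o,o')+\delta(o',q)\leqslant\delta(p,q)+3M$, and to add the inequality obtained by exchanging $p$ and~$q$. We choose representatives with
$$\delta(p,q)=\delta(p,o)=\delta(o',q)=0,$$
so that the goal becomes $\delta(o,o')\leqslant 3M$.

Let $k=\delta(o',o)$, $j=\max\{0,-k\}$ and $w=p\Delta^j\wedge o'$. Then $w\in[o\Delta^{-k},o']$ and $\delta(o',o\Delta^{-k})=0$. So there is an $s\in S$ with $s\pre w\pre s\Delta^M$. Since $q\pre w\pre p\Delta^j$, we have $\delta(p,s)\leqslant j$ and $\delta(s,q)\leqslant M$. Lemma~\ref{L:Gate}, applied to $p$ and to~$q$, gives $\delta(o,s)\leqslant j+M$ and $\delta(s,o')\leqslant 2M$. Thus
$$\delta(o,o')\leqslant j+3M.$$
If $k<0$, this says that $d(o,o')\leqslant 3M$, which was excluded. Therefore $j=0$.
\end{proof}

Together with Lemma~\ref{L:MorseOQC}, the following proves Theorem~\ref{T:IntroSubsets}.

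\begin{corollary}\label{C:Contracting}
An $M$-order-quasiconvex set $S$ is $6M$-strongly contracting in~$\X$. If $G$ is of finite type, every set $T$ of vertices of $\overline\Gamma$ with image $S$ is $(10M+2e)$-strongly contracting in~$\overline\Gamma$.
\end{corollary}

\begin{proof}
Let $o,o'\in S$ be closest to $p,q$ in $\X$, and let $\varepsilon\geqslant 0$. By Proposition~\ref{P:Distance},
\begin{equation}\label{E:Slack}
d(p,q)\leqslant d(p,S)+\varepsilon\quad\Longrightarrow\quad d(o,o')\leqslant 6M+\varepsilon.
\end{equation}
The case $\varepsilon=0$ is the first statement. Now take $\varepsilon=e/2$, suppose that $d_{\overline\Gamma}(\bar p,\bar q)\leqslant d_{\overline\Gamma}(\bar p,T)$, and let $\bar u,\bar u'\in T$ be closest to $\bar p,\bar q$ in~$\overline\Gamma$. By \eqref{E:TwoMetrics}, the hypothesis of \eqref{E:Slack} holds, and $d(p,u)\leqslant d(p,o)+\varepsilon$. Lemma~\ref{L:Gate} then gives $d(o,u)\leqslant 2M+\varepsilon$, and similarly $d(o',u')\leqslant 2M+\varepsilon$. Hence $d_{\overline\Gamma}(\bar u,\bar u')\leqslant 10M+4\varepsilon$.
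\end{proof}

By \eqref{E:Slack}, the set $S$ remains strongly contracting if interior points of edges are allowed. It is therefore Morse, by \cite[Theorem~1.4]{ACGH}. So for subsets of~$\X$, being order-quasiconvex, strongly contracting or Morse are equivalent.

\section{Rigid conjugates of powers}\label{S:Uniform}

For a matrix $B$ with entries in a field $F((t))$ of Laurent series, let $\nu(B)$ be the smallest $t$-adic valuation of an entry.

\begin{definition}
Let $G$ be a Garside group of finite type. Let $F$ be a field of characteristic zero in which $\Q$ is algebraically closed. A homomorphism $\rho\colon G\to\GL_N(F((t)))$ is a \emph{Krammer representation} if there is an integer $c\geqslant 1$ such that
$$\nu(\rho(g))=c\cdot\inf(g)\qquad\text{for all }g\in G.$$
\end{definition}

For such a representation, $g$ is positive if and only if $\rho(g)$ has entries in $F[[t]]$. In particular $\rho$ is faithful. The next proposition collects known results, which originate in Krammer's work on braid groups~\cite{Krammer}; see also~\cite{Digne}.

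\begin{proposition}\label{P:Krammer}
Artin-Tits groups of spherical type with their classical structure, and braid groups with their dual structure, have Krammer representations.
\end{proposition}

\begin{proof}
Suppose first that the type is $A_n$, $D_n$ or $E_n$, and let $N$ be the number of positive roots. Take the representation of Cohen and Wales \cite[Theorem~1.2]{CohenWales}, with their parameter $r$ equal to $1/2$. It is a homomorphism $\rho$ to $\GL_N(\Q[t^{\pm1}])$, with rows and columns indexed by the positive roots. We use two of its properties.
\begin{itemize}
\item[(a)] The matrix of each standard generator has entries in $\Q[t]$, and its determinant is a nonzero rational multiple of~$t$ \cite[Section~3]{CohenWales}.
\item[(b)] For positive $u$, consider the set of roots whose row in $\rho(u)$ vanishes at $t=0$. The largest inversion set of an element of the Coxeter group contained in this set is that of the simple element $u\wedge\Delta$. (This set of roots is $u*\emptyset$ in the notation of \cite[Section~4]{CohenWales}, and the statement is the equivariance of their map~$g$, evaluated at~$\emptyset$.)
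\end{itemize}
The only simple element whose inversion set contains all positive roots is~$\Delta$. So, by (b), a positive element $u$ satisfies $\nu(\rho(u))>0$ if and only if $\Delta\pre u$. In particular $\rho(\Delta)=tU$ with $U$ a matrix over $\Q[t]$. As $\Delta$ is a product of $N$ generators, (a) shows that $U$ is invertible over~$\Q[t]$. Writing $g=u\Delta^{\inf(g)}$, we obtain $\nu(\rho(g))=\inf(g)$.

For the other irreducible types we use Crisp's foldings
$$B_n\to A_{2n-1},\quad F_4\to E_6,\quad H_3\to D_6,\quad H_4\to E_8,\quad I_2(m)\to A_{m-1}.$$
They induce injective homomorphisms of Artin-Tits groups which send positive elements to positive elements and $\Delta$ to~$\Delta$, and which preserve least common multiples of positive elements \cite{Crisp,Godelle}. Since $\Delta\pre u$ means $u\vee\Delta=u$, they preserve the infimum. So we may restrict the representation of the larger group. For a reducible type we take the direct sum over the factors; both $\inf$ and $\nu$ are then computed as a minimum over the factors.

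Finally, Ito and Wiest \cite[Theorem~1.1]{ItoWiest} proved that the lowest power of $q$ in the Lawrence-Krammer-Bigelow matrix of a braid, a matrix over $\Z[q^{\pm1},t^{\pm1}]$, is twice its dual infimum. This gives a Krammer representation over $\Q(t)((q))$, with $c=2$.
\end{proof}

\begin{notation}
For the rest of this section, $G$ has a Krammer representation $\rho$ of dimension~$N$. With $\varphi$ denoting Euler's function, we put
$$m_0=\operatorname{lcm}\{j\geqslant 1 : \varphi(j)\leqslant N^2\},\qquad P=e\,m_0.$$
\end{notation}

The following lemma is the elementary non-degeneracy argument familiar from the Skolem-Mahler-Lech theorem. It is the reason for our hypothesis on~$F$.

\begin{lemma}\label{L:Recurrence}
Let $K$ be a field of characteristic zero in which $\Q$ is algebraically closed. Let $B$ be an $N\times N$ matrix over $K$, and let $\chi$ be the characteristic polynomial of~$B^{m_0}$. Suppose that a sequence $(u_k)$ in $K$ satisfies the linear recurrence associated with some power of~$\chi$. If there is an $n\geqslant 1$ such that $u_{nk}=0$ for all $k\geqslant 1$, then $u_k=0$ for all large~$k$.
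\end{lemma}

\begin{proof}
Suppose that the ratio of two nonzero eigenvalues of $B$ is a root of unity, of order~$j$. This ratio has degree at most $N^2$ over~$K$. Cyclotomic polynomials are irreducible over~$K$, so $\varphi(j)\leqslant N^2$, and $j$ divides~$m_0$. It follows that distinct nonzero roots of $\chi$ have distinct $n$th powers.

For large $k$ we can write $u_k=\sum_\mu Q_\mu(k)\mu^k$, where $\mu$ runs over the nonzero roots of~$\chi$, and the $Q_\mu$ are polynomials. Then $\sum_\mu Q_\mu(nk)(\mu^n)^k=0$ for all large~$k$. Since the $\mu^n$ are distinct and the characteristic is zero, every $Q_\mu$ is zero.
\end{proof}

\begin{lemma}\label{L:Eventually}
Let $x,g\in G$ and $n\geqslant 1$.
\begin{itemize}
\item[(i)] If $x$ and $g^{-1}x^ng$ are positive, then $g^{-1}x^{m_0k}g$ is positive for all large~$k$.
\item[(ii)] If $g$ commutes with $x^n$, then it commutes with $x^{m_0}$.
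\end{itemize}
\end{lemma}

\begin{proof}
Write $\gamma=\rho(x)^{m_0}$.

(i) The matrix $\rho(x)$ has entries in $F[[t]]$. Let $B$ be its reduction modulo~$t$, and let $\chi$ be the characteristic polynomial of $B^{m_0}$; its coefficients lie in~$F$. By the Cayley-Hamilton theorem, $\nu(\chi(\gamma))\geqslant 1$. Choose $s\geqslant 1$ with $s+\nu(\rho(g))+\nu(\rho(g)^{-1})\geqslant 0$. Then, for all $k\geqslant 0$, the matrix $\rho(g)^{-1}\gamma^k\chi(\gamma)^s\rho(g)$ involves no negative power of~$t$.

Fix a matrix entry and a negative power of $t$, and let $u_k\in F$ be the corresponding coefficient of $\rho(g)^{-1}\gamma^k\rho(g)$. We have just seen that $(u_k)$ satisfies the recurrence associated with~$\chi^s$. It vanishes at the multiples of~$n$, because $g^{-1}x^ng$ is positive. By Lemma~\ref{L:Recurrence} it vanishes eventually. Only the powers $t^{-s},\dots,t^{-1}$ can occur, so there are finitely many such sequences to consider. Hence $\nu(\rho(g^{-1}x^{m_0k}g))\geqslant 0$ for all large~$k$.

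(ii) Apply Lemma~\ref{L:Recurrence}, with $K=F((t))$ and $B=\rho(x)$, to the entries of $\gamma^k\rho(g)-\rho(g)\gamma^k$. We find that $\rho(g)$ commutes with two consecutive powers of~$\gamma$, and hence with~$\gamma$. Since $\rho$ is faithful, the claim follows.
\end{proof}

In view of Proposition~\ref{P:Krammer}, the next statement contains Theorem~\ref{T:IntroUniform}.

\begin{theorem}[Uniformity of rigid conjugates]\label{T:Uniform}
Let $G$ be a Garside group of finite type with a Krammer representation. Let $x\in G$ be rigid, let $n\geqslant 1$, and put $n_0=\gcd(n,P)$. For every $g\in G$, the element $g^{-1}x^ng$ is rigid if and only if $g^{-1}x^{n_0}g$ is rigid. The map $z\mapsto z^{n/n_0}$ is a bijection from $SC(x^{n_0})$ to $SC(x^n)$.
\end{theorem}

\begin{proof}
Powers of rigid elements are rigid, which gives one direction. For the other, let $p,q,\alpha,\beta$ be as in Lemma~\ref{L:Rigid}, and let $g\in\Rig(\alpha^n,\beta^n)$. The set
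$$E=\{j\geqslant 0 : g\pre\alpha^jg\}$$
is closed under addition and contains~$n$. The map $\alpha^e$ is left multiplication by the positive element $x^e\Delta^{-ep}$. As $en\in E$, Lemma~\ref{L:Eventually}(i) applies to this element, and shows that $E$ contains all large multiples of $P=em_0$. Therefore $E$ contains all large multiples of~$n_0$. The same holds for~$\beta$, since $\beta^e$ is left multiplication by the positive element $x^{-e}\Delta^{eq}$. Finally, $\alpha\beta$ is right multiplication by $\Delta^{q-p}$. We may thus apply Lemma~\ref{L:Lattice}(ii) to $(\alpha^{n_0},\beta^{n_0})$. It gives $g\in\Rig(\alpha^{n_0},\beta^{n_0})$, so $g^{-1}x^{n_0}g$ is rigid.

This also proves that $z\mapsto z^{n/n_0}$ is surjective. If $g^{-1}x^ng=h^{-1}x^nh$, then $gh^{-1}$ commutes with~$x^n$. By Lemma~\ref{L:Eventually}(ii) it commutes with~$x^P$, and hence with~$x^{n_0}$. So the map is injective.
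\end{proof}

\section{The strong contraction property of axes}\label{S:Contraction}

In this section $G$ is a Garside group of finite type. We first replace the given element by a convenient conjugate of a power. We then show that the axis of this conjugate is order-quasiconvex.

\begin{definition}
A \emph{straight pair} is a pair $(x,y)$ of positive elements such that $xy=\Delta^\ell$ for a positive multiple $\ell$ of~$e$, and $\inf(x^k)=\inf(y^k)=0$ for all $k\geqslant 0$.
\end{definition}

The elements of a straight pair commute, and they have the same axis~$S$ in~$\X$. Every element of $S$ has the form $x^k\Delta^j$ or $y^k\Delta^j$ with $k\geqslant 0$. Since $\inf(x^{jk})\geqslant j\inf(x^k)$, it is enough in the definition to require that $\inf(x^k)$ and $\inf(y^k)$ be bounded. By \eqref{E:Conj}, a conjugate of a straight pair is therefore straight as soon as both of its terms are positive.

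The next lemma is a form of a result of Lee and Lee~\cite{LeeLee}. With a Krammer representation, it has a short proof.

\begin{lemma}\label{L:Straight}
Suppose that $G$ has a Krammer representation, and that $\bar a\in\overline G$ has infinite order. There is a straight pair $(x,y)$ such that $\bar x$ is conjugate to a positive power of~$\bar a$.
\end{lemma}

\begin{proof}
Extend the valuation to a finite extension of $F((t))$ over which $\rho(a)$ has a Jordan form. We see that $\nu(\rho(a)^k)-k\lambda$ is bounded for $k\geqslant 0$, where $\lambda\in\Q$ is the smallest valuation of an eigenvalue. The same applies to~$a^{-1}$. So there are $\lambda_+,\lambda_-\in\Q$ such that $\inf(a^{\pm k})-k\lambda_\pm$ is bounded for $k\geqslant 0$. Choose $m\geqslant 1$ with $m\lambda_\pm\in e\Z$, and put
$$x=a^m\Delta^{-m\lambda_+},\qquad y=a^{-m}\Delta^{-m\lambda_-}.$$
These elements commute, $xy\in\gpDe$, and $|\inf(x^k)|$ and $|\inf(y^k)|$ are bounded by some~$C$ for $k\geqslant 0$.

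The set $\{x^iy^j : i,j\geqslant 0\}$ contains $1$ and is bounded below by~$\Delta^{-2C}$. Since $[\Delta^{-2C},1]$ is finite, it has a greatest lower bound~$g$. The elements $x^{-1}g$ and $y^{-1}g$ are also lower bounds, so $g^{-1}xg$ and $g^{-1}yg$ are positive. They are nontrivial because $\bar a$ has infinite order. Hence they form a straight pair.
\end{proof}

Birman, Gebhardt and Gonz\'alez-Meneses used a small centralizer to produce a rigid conjugate of a power \cite[Theorem~3.23]{BGGM}; see also \cite[Proposition~3.7]{CalvezWiest}. We need the following two-sided version.

\begin{lemma}\label{L:Min}
Let $(x,y)$ be a straight pair with axis $S$, and suppose that the centralizer of $\bar x$ in $\overline G$ is virtually cyclic.
\begin{itemize}
\item[(i)] The set $\Min(x)=\{g : g\pre xg,\ g\pre yg\}$ lies in a bounded neighborhood of~$S$.
\item[(ii)] There are $g,g'\in G$ with $xg\wedge yg=g$ and $x^{-1}g'\vee y^{-1}g'=g'$.
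\end{itemize}
\end{lemma}

\begin{proof}
(i) For $g\in\Min(x)$, the element $g^{-1}xg$ lies in the finite set $[1,\Delta^\ell]$. So $\Min(x)$ is covered by finitely many right cosets of $Z_G(x)$. As $\bar x$ has infinite order, $\langle x,\Delta^e\rangle$ has finite index in $Z_G(x)$. Finally, each coset $\langle x,\Delta^e\rangle h$ lies within distance $\ell(h)$ of~$S$.

(ii) Let $R$ be the bound from (i). The map $\Phi(g)=xg\wedge yg$ preserves the order, and $\Min(x)=\{g : g\pre\Phi(g)\}$. So the elements $g_n=\Phi^n(1)$ form a non-decreasing sequence in $\Min(x)$. By induction, $g_n\pre x^n$ and $g_n\pre y^n$.

Choose $s\in S$ with $s\pre g_n\pre s\Delta^R$. By symmetry, assume that $s=x^k\Delta^j$ with $k\geqslant 0$. The relation $s\pre y^n$ says that $y^{n+k}\Delta^{-k\ell-j}$ is positive. Hence $j\leqslant -k\ell$, and $s\pre y^{-k}\pre 1$. Thus all the $g_n$ lie in the finite set $[1,\Delta^R]$, and the sequence reaches a fixed point of~$\Phi$.

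Dually, let $\Psi(g)=x^{-1}g\vee y^{-1}g$. The elements $g'_n=\Psi^n(1)$ form a non-increasing sequence in $\Min(x)$, with $x^{-n}\pre g'_n$ and $y^{-n}\pre g'_n$. Choose $s\in S$ with $s\Delta^{-R}\pre g'_n\pre s$, say $s=x^k\Delta^j$ with $k\geqslant 0$. From $x^{-n}\pre s$ we get $j\geqslant 0$. So $g'_n\in[\Delta^{-R},1]$, and this sequence reaches a fixed point of~$\Psi$.
\end{proof}

The following proposition is the geometric core of the proof. It is a lattice analogue of the fact that, in a proper CAT(0) space, a periodic geodesic which bounds no flat half-plane is contracting.

\begin{proposition}\label{P:NoStrips}
Let $(x,y)$ be a straight pair with axis $S$, such that $x\wedge y=1$. Suppose that
\begin{itemize}
\item[(a)] there is a $g'\in G$ with $x^{-1}g'\vee y^{-1}g'=g'$;
\item[(b)] there is an integer $R$ such that $d(h,S)\leqslant R$ whenever $x^mh\wedge y^mh=h$ for some $m\geqslant 1$.
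\end{itemize}
Then $S$ is order-quasiconvex.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Lattice}(i), $x^i\wedge y^j=1$ for all $i,j\geqslant 0$. After multiplying $g'$ on the right by a power of~$\Delta$, we have $g'\in[1,\Delta^C]$ for some~$C$.

Let $u,v\in S$ with $\delta(v,u)=0$, and let $w\in[u,v]$. Multiplying on the left by a power of $x$ and on the right by a power of~$\Delta$, we may assume that $v=1$. Then $\sup(u)=0$, so $u=x^{-n}$ or $u=y^{-n}$ for some $n\geqslant 0$. The hypotheses are symmetric in $x$ and~$y$, so we assume that $u=y^{-n}$. Let $i\in\{0,\dots,n\}$ be the largest integer with $w\pre y^{-i}$. Replacing $w$ by $y^iw$ and $n$ by $n-i$, we reduce to the situation
$$y^{-n}\pre w\pre 1,\qquad w\not\pre y^{-1}.$$
Put $r=\delta(w,1)$. Then $d(w,S)\leqslant r\leqslant n\ell$. We shall bound $r$ independently of $w$ and~$n$.

\medskip
{\bf Step 1: if $s\in S$ and $w\pre s$, then $\Delta^{-\ell}\pre s$.} If $s=y^k\Delta^j$ with $k\geqslant 0$, then $y^{-n}\pre s$ gives $j\geqslant 0$, so $s$ is positive. Otherwise $s=x^k\Delta^j$ with $k\geqslant 1$. If we had $j\leqslant-\ell$, then
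$$w\pre x^k\Delta^{-\ell}\wedge 1=y^{-1}(x^{k-1}\wedge y)=y^{-1},$$
which is false. So $j>-\ell$, and the claim follows.

\medskip
{\bf Step 2: if $0\leqslant k\leqslant r/\ell$, then $x^k\pre w\Delta^{r+C}$.} We have $k\leqslant n$. By (a) and Lemma~\ref{L:Lattice}(i), applied to the reversed order,
$$1\pre g'=x^{-k}g'\vee y^{-(n-k)}g'\pre(x^{-k}\vee y^{k-n})\Delta^C.$$
Multiplying by $x^k$ yields $x^k\pre(1\vee y^{-n}\Delta^{k\ell})\Delta^C$. Both $1$ and $y^{-n}\Delta^{k\ell}$ are prefixes of~$w\Delta^r$, which proves the claim.

\medskip
{\bf Step 3: a periodic parallel.} Set $J=R+\ell+1$ and $p=w\Delta^{r-J}$. For $0\leqslant k\leqslant r/\ell$, define
$$h_k=x^{-k}p\wedge 1.$$
By Step~2, $h_k$ belongs to the finite set $[\Delta^{-J-C},1]$, which does not depend on $w$ or~$n$. We regard $h_k$ as a color of the integer~$k$. By van der Waerden's theorem~\cite{vdW}, there is a number $W$, depending only on the number of colors, such that every coloring of $\{0,\dots,W\}$ has a monochromatic arithmetic progression with three terms.

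Suppose that $r\geqslant\max\{J,W\ell\}$. Then $h_{k-m}=h_k=h_{k+m}$ for some $k$ and some $m\geqslant 1$. Call this element~$h$. Using $x^my^m=\Delta^{m\ell}$ and $x^m\wedge y^m=1$, we compute
$$x^mh\wedge y^mh=x^mh_{k+m}\wedge y^mh_{k-m}=(x^{-k}p\wedge x^m)\wedge(x^{-k}p\Delta^{m\ell}\wedge y^m)=x^{-k}p\wedge 1=h.$$
By (b), $h$ is within distance $R$ of~$S$, and so is $x^kh=p\wedge x^k$. Choose $s\in S$ with
$$p\wedge x^k\pre s\pre(p\wedge x^k)\Delta^R.$$
As $r\geqslant J$ and $w\pre 1\pre x^k$, we have $w\pre p\wedge x^k\pre s$. Step~1 now gives
$$\Delta^{-\ell}\pre s\pre p\Delta^R=w\Delta^{r-\ell-1}.$$
Hence $1\pre w\Delta^{r-1}$, contrary to the definition of~$r$. We conclude that $r<\max\{J,W\ell\}$.
\end{proof}

\begin{theorem}[Strong contraction from centralizers]\label{T:General}
Let $G$ be a Garside group of finite type with a Krammer representation. Let $a\in G$. Suppose that $\bar a$ has infinite order, and that $\bar a^n$ has virtually cyclic centralizer in $\overline G$ for every $n\geqslant 1$. Then $\bar a$ is Morse, and the axis of $a$ is strongly contracting in $\X$ and in~$\overline\Gamma$.
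\end{theorem}

\begin{proof}
Take a straight pair $(x,y)$ as in Lemma~\ref{L:Straight}. All positive powers of $\bar x$ have virtually cyclic centralizers. After conjugating by the element $g$ of Lemma~\ref{L:Min}(ii), we may assume that $x\wedge y=1$. Then $x$ is rigid, with infimum $0$ and supremum~$\ell$. The maps $\alpha$ and $\beta$ of Lemma~\ref{L:Rigid} are the left multiplications by $x$ and~$y$. Let $S$ be the axis of~$x$.

We check the hypotheses of Proposition~\ref{P:NoStrips}. Condition (a) holds by Lemma~\ref{L:Min}(ii). For (b), suppose that $x^mh\wedge y^mh=h$, that is, $h^{-1}x^mh$ is rigid. By Theorem~\ref{T:Uniform}, $h^{-1}x^{\gcd(m,P)}h$ is rigid, and so is its power $h^{-1}x^Ph$. Hence $x^Ph\wedge y^Ph=h$, and $h\in\Min(x^P)$. This set does not depend on~$m$. By Lemma~\ref{L:Min}(i), applied to the straight pair $(x^P,y^P)$, it lies in a bounded neighborhood of~$S$.

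So $S$ is order-quasiconvex. By Section~\ref{S:Projection} it is strongly contracting, and hence Morse. It is a quasi-geodesic, because $d(1,x^k)=|k|\ell$. Thus $\bar x$ is Morse, and so is~$\bar a$. Lemma~\ref{L:MorseOQC} and Corollary~\ref{C:Contracting} now apply to the axis of $a$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Conditions (2)--(5) do not involve the Garside structure. For either structure, (1)$\Leftrightarrow$(2) follows from Section~\ref{S:Projection}. A nontrivial power of a Morse element is Morse, and generates a subgroup of finite index in its centralizer \cite[Lemma~3.8]{CalvezWiest}. This gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(2) is Theorem~\ref{T:General} for the classical structure, which applies by Proposition~\ref{P:Krammer}. It is clear that (3) implies (4) and~(5).

(4)$\Rightarrow$(3). Marin~\cite{Marin} proved that pure Artin-Tits groups of spherical type are bi-orderable, so roots in them are unique. Let $b=a^n$ be as in~(4), and let $g$ commute with $a^m$ for some $m\geqslant 1$. Then $b$ and $g^{-1}bg$ are pure and have the same $m$th power, so they are equal. Thus $Z_A(a^m)\subset Z_A(b)$. By the description of centralizers in Section~\ref{S:Garside}, the centralizer of $\bar a^m$ is contained in that of~$\bar b$, which is virtually cyclic.

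(5)$\Rightarrow$(3). The group $A$ is biautomatic~\cite{Charney}. Biautomaticity passes to centralizers of elements~\cite{GerstenShort}, and to quotients by central subgroups~\cite{Mosher}. So if $H$ is the centralizer of $\bar a^n$ in $A/Z(A)$, then $H/\langle\bar a^n\rangle$ is biautomatic. Suppose that $H$ is not virtually cyclic. Then this quotient is an infinite automatic group, and it has an element of infinite order \cite[Example~2.5.12]{Epstein}. A lift of that element generates, together with~$\bar a^n$, a subgroup isomorphic to~$\Z^2$.
\end{proof}

\begin{example}\label{E:Powers}
It is not enough to consider the centralizer of $\bar a$ alone. In the $4$-strand braid group, let $a=\sigma_2\sigma_1\sigma_3\sigma_2$. Conjugation by $a$ exchanges $\sigma_1$ and~$\sigma_3$, and $\Delta=a\sigma_1\sigma_3$. So $\bar a^2=\bar\sigma_1^{-2}\bar\sigma_3^{-2}$ is a product of Dehn twists about two disjoint curves, and $\bar a$ has infinite order. A braid commuting with $a$ preserves this pair of curves, so it has the form $\sigma_1^i\sigma_3^ja^k$. Such a braid commutes with $a$ only if $i=j$. The centralizer of $a$ is therefore $\langle a,\Delta\rangle\cong\Z^2$, and that of $\bar a$ is virtually cyclic. But $\bar a^2$ lies in $\langle\bar\sigma_1,\bar\sigma_3\rangle\cong\Z^2$, so $\bar a$ is not Morse.
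\end{example}

\section{A consequence for the additional length graph}\label{S:CAL}

The additional length graph $\CAL(A)$ is a hyperbolic graph with an action of $A/Z(A)$. Calvez and Wiest introduced it as a substitute for the curve graph, and showed that Morse elements act on it loxodromically and satisfy the weak proper discontinuity condition WPD \cite[Theorem~6.5]{CalvezWiest}. We can now say algebraically which elements act in this way.

\begin{corollary}
Let $A$ be an irreducible Artin-Tits group of spherical type. Each element of $A/Z(A)$ has exactly one of the following properties:
\begin{itemize}
\item[(i)] it has finite order;
\item[(ii)] it has infinite order, and one of its nontrivial powers lies in a subgroup isomorphic to~$\Z^2$;
\item[(iii)] it is loxodromic and WPD on $\CAL(A)$.
\end{itemize}
\end{corollary}

\begin{proof}
An element satisfying neither (i) nor (ii) is Morse by Theorem~\ref{T:main}, so it satisfies~(iii). Conversely, a loxodromic WPD element is Morse~\cite{Sisto}, which excludes (i) and~(ii).
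\end{proof}

For braids, these three classes are the periodic, the reducible non-periodic, and the pseudo-Anosov elements. Our arguments do not provide an analogue of the reducing curves in case~(ii), and we leave this as a question.

\begin{question}
In case (ii), does some nontrivial power of the element normalize a nontrivial proper parabolic subgroup of~$A$?
\end{question}

\end{document}
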